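\documentclass[a4paper,reqno,12pt]{amsart}

\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{athm}{Theorem}
\renewcommand{\theathm}{\Alph{athm}}
\newtheorem{acor}[athm]{Corollary}

\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\numberwithin{equation}{section}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\eps}{\epsilon}

\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Bir}{Bir}
\DeclareMathOperator{\Nef}{Nef}
\DeclareMathOperator{\Mov}{Mov}
\DeclareMathOperator{\Isom}{Isom}
\DeclareMathOperator{\vol}{vol}

\begin{document}

\title[Geometrical finiteness via Dickson's lemma]
{Geometrical finiteness for automorphism groups via Dickson's lemma}
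\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Kikuta's theorem that the automorphism groups of K3, Enriques and Coble surfaces, and the (birational) automorphism groups of irreducible symplectic varieties, act geometrically finitely on hyperbolic space.
The passage from the cone conjecture to geometrical finiteness is reduced to Dickson's lemma and one explicit integral, and uses no structure theory of Kleinian groups.
The proof also shows that the Dirichlet domain centered at an ample class is finite-sided in the whole hyperbolic space.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Geometrical finiteness}

A discrete group of hyperbolic isometries is geometrically finite if it is finitely generated and a neighborhood of its convex core has finite volume.
Bowditch \cite{Bow} showed that this agrees with several other natural finiteness conditions, and one usually verifies it through one of those.
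For groups preserving an integral quadratic form and a suitable convex cone, we show that it is easier to check the definition itself.

\subsection{Main results}

For each variety $X$ below, the N\'eron--Severi group modulo torsion is a lattice of signature $(1,\rho_X-1)$, where $\rho_X$ is the Picard rank.
The groups below therefore act on the hyperbolic space $\HH^{\rho_X-1}$.
Our purpose is to give a simple proof of the following theorem.

\begin{athm}[Kikuta \cite{Kik}]\label{thm-main}
The representation $G_X\to\Isom(\HH^{\rho_X-1})$ is geometrically finite in each of the following cases.
\begin{enumerate}
\item $G_X=\Aut(X)$, for a K3 surface $X$ over any field of characteristic $\ne2$.
\item $G_X=\Aut(X)$, for a non-supersingular K3 surface $X$ over any field of characteristic $2$.
\item $G_X=\Aut(X)$, for an Enriques surface $X$ over an algebraically closed field of characteristic $\neq2$.
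\item $G_X=\Aut(X)$, for a Coble surface $X$ over an algebraically closed field of characteristic $0$.
\item $G_X=\Aut(X)$, for a smooth irreducible symplectic variety $X$ over any field of characteristic $0$.
\item $G_X=\Bir(X)$, for $X$ as in {\rm(5)}.
\end{enumerate}
\end{athm}

We quote the same two facts from algebraic geometry as \cite{Kik}: the representation has finite kernel, and the Morrison--Kawamata cone conjecture holds for $X$.
From the latter we need only that the translates of one rational polyhedral cone $\Pi$ fill out a convex cone.

The main idea is to apply Dickson's lemma to the \emph{sums of two points} of an integral orbit.
For an ample class $h$, every sum $h+gh$ can be moved into $\Pi$, and only finitely many of the resulting lattice points are minimal.
A sum which is not minimal gives a redundant inequality for the Dirichlet domain.
So this domain is finite-sided, even outside the nef cone.
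Finite generation follows at once, and a suitable choice of $h$ shows that every vertex of $\Pi$ in the limit set is fixed by a translation.
A single translation is enough to make the volume integral converge.

We record the intermediate result separately.

\begin{acor}[Corollary \ref{cor-dirichlet}]
For $G_X$ as in Theorem \ref{thm-main}, the Dirichlet domain in $\HH^{\rho_X-1}$ centered at any ample class has finitely many sides.
\end{acor}

\subsection{Related works}

\begin{enumerate}
\item
Kikuta \cite{Kik} first checks that the cone conjecture provides a locally finite and exact fundamental domain.
He then studies the tiles around an ideal vertex by an open-and-closed argument modeled on \cite[Section 12.4]{Rat}, constructs disjoint horoballs, and concludes by Bowditch's theorem.
None of these steps is needed here.
We keep his strategy of examining the vertices of $\Pi$ in the limit set: Lemma \ref{lem-translation} is the counterpart of \cite[Lemma 3.2]{Kik}, with a different proof.
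The case of complex K3 surfaces was obtained independently by Takatsu \cite{Takatsu}.
Hyperbolic geometry had been combined with the cone conjecture earlier by Totaro \cite{Tot} and Kurnosov--Yasinsky \cite{KY}.

\item
The closest precedent for Lemma \ref{lem-dirichlet} is Looijenga's work \cite{Loo}.
His Lemma 3.7 applies a Dickson-type argument to linear forms on a given polyhedron.
Moreover, for a center interior to the invariant cone, finite-sidedness can be deduced from his duality theorem for actions of polyhedral type \cite[4.1 and 4.14]{Loo}; compare \cite{GLSW}.
That theorem rests on his study of convex hulls of lattice points, which the argument with sums $h+gh$ avoids.
The use of such sums is analogous to Voronoi's description of the facets of a Euclidean lattice cell by midpoints \cite{Vor}.
Obtaining generators by lowering the degree is a standard device; see, for example, \cite[Section 5]{KOY}.
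\end{enumerate}

\subsection{Organization of the paper}

Section \ref{sec-prelim} fixes notation and collects elementary facts.
In Section \ref{sec-proof} we prove a statement about lattices, Theorem \ref{thm-general}, and deduce Theorem \ref{thm-main} from it.
Section \ref{sec-appl} contains two further consequences.

\section{Preliminaries}\label{sec-prelim}

\subsection{Geometrically finite representations}

Let $L$ be an integral lattice of signature $(1,n)$, let $\C$ be a component of $\{x\in L_\RR\mid x^2>0\}$, and let ${\rm O}^+(L)$ be the group of isometries of $L$ preserving $\C$.
This group acts discretely on $\HH^n=\{x\in\C\mid x^2=1\}$, whose metric is given by $\cosh d(x,y)=(x,y)$.
We write $[x]$ for the ray through $x$.
The rays in $\overline{\C}$ form a closed ball $\HH^n\cup\partial\HH^n$, the Klein model, in which hyperbolic convexity is ordinary convexity.

We use three elementary facts.
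\begin{enumerate}
\item[(F1)]
For nonzero $x,y\in\overline{\C}$ we have $(x,y)>0$, unless $x$ and $y$ are isotropic and proportional.
For $h\in\C$ and $g\in{\rm O}^+(L)$ we have $(h,gh)\ge(h,h)$, with equality only if $gh=h$.
\item[(F2)]
For $h\in\C$ and $R>0$, only finitely many $g\in{\rm O}^+(L)$ satisfy $(h,gh)\le R$.
\item[(F3)]
If $x,y\in\HH^n$ and $d(x,y)\le\eps$, then $(x,w)\le e^\eps(y,w)$ for all $w\in\overline{\C}$.
\end{enumerate}
The first is the reversed Cauchy--Schwarz inequality, and the second is discreteness.
The third holds because $e^\eps y-x$ has nonnegative square and pairs nonnegatively with $y$, so it lies in $\overline{\C}$.

Given $o\in\HH^n$ and an isotropic $w\in\overline{\C}$ with $(o,w)=1$, there are upper half-space coordinates $x=(z,t)\in\RR^{n-1}\times\RR_{>0}$ with $o=(0,1)$ and $[w]=\infty$.
In these coordinates
\begin{equation}\label{eq-coord}
(x,o)=\frac{|z|^2+t^2+1}{2t},\qquad (x,w)=\frac1t,\qquad d\vol=\frac{dz\,dt}{t^n}.
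\end{equation}
An isometry fixing the vector $w$ has the form $(z,t)\mapsto(Az+b,t)$, where $A$ is its action on $w^\perp/\RR w\simeq\RR^{n-1}$.
It is a \emph{translation at $[w]$} if $A=1$.

Let $\Gamma<{\rm O}^+(L)$.
Its \emph{limit set} $\Lambda(\Gamma)\subset\partial\HH^n$ is the set of accumulation points of an orbit in $\HH^n$; it does not depend on the orbit.
Let $C(\Gamma)$ be the part of the convex hull of $\Lambda(\Gamma)$ lying in $\HH^n$, and let $C_\eps(\Gamma)$ be its open $\eps$-neighborhood.
Sequences at bounded distance from each other have the same limits in $\partial\HH^n$.
Hence every accumulation point of $C_\eps(\Gamma)$ in $\partial\HH^n$ belongs to $\Lambda(\Gamma)$.

\begin{dfn}
We call $\Gamma$ \emph{geometrically finite} when it is finitely generated and $C_\eps(\Gamma)/\Gamma$ has finite volume for some $\eps>0$.
A representation is \emph{geometrically finite} when it has finite kernel and geometrically finite image.
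\end{dfn}

This is the definition used in \cite{Kik}.

\subsection{Cones}

A \emph{rational polyhedral cone} in $L_\RR$ is a set $\Pi=\sum_{i=1}^r\RR_{\ge0}v_i$ with $v_i\in L$.
Dickson's lemma \cite{Dic} says that a subset of $\ZZ_{\ge0}^r$ has finitely many minimal elements for the componentwise order.
We use it in the following form.

\begin{lem}\label{lem-dickson}
Every subset $U\subset\Pi\cap L$ has a finite subset $U_0$ such that $U\subset U_0+\Pi$.
\end{lem}

\begin{proof}
Write each $u\in U$ as $w+\sum m_iv_i$, with $m\in\ZZ_{\ge0}^r$ and $w$ in the finite set $L\cap\sum[0,1]v_i$.
For each $w$, keep those $u$ for which $m$ is minimal.
\end{proof}

For $X$ as in Theorem \ref{thm-main}, let $N^1(X)$ be the N\'eron--Severi group modulo torsion.
It carries the intersection form in cases (1)--(4) and the Beauville--Bogomolov--Fujiki form in cases (5) and (6).
Let $\C_X$ be the positive cone containing the ample classes.
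We denote by $\Nef^e_X$ the cone of effective nef classes.
We denote by $\Nef_X^+$ and $\Mov_X^+$ the convex hulls of the rational points of the nef cone and of the closed movable cone.
These three cones are convex, lie in $\overline{\C_X}$, and contain the ample classes.

As in \cite{Kik}, Coble surfaces are understood to be terminal and of K3 type \cite{DZ}.
Thus $X$ is a smooth rational surface, $|-2K_X|$ consists of a single smooth curve $B$, and the double cover branched along $B$ is a K3 surface.

\section{Proof of Theorem \ref{thm-main}}\label{sec-proof}

\subsection{General statement}

\begin{thm}\label{thm-general}
Let $\Gamma<{\rm O}^+(L)$, and let $\Pi\subset\overline{\C}$ be a rational polyhedral cone meeting $\C$.
If $\N:=\bigcup_{g\in\Gamma}g\Pi$ is convex, then $\Gamma$ is finitely generated and $C_\eps(\Gamma)/\Gamma$ has finite volume for every $\eps>0$.
\end{thm}

We keep these hypotheses throughout the subsection.
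Note that $\N$ is closed under addition and that $\N\cap\C\cap L$ is nonempty.
For $h$ in this set, the \emph{Dirichlet domain} is the cone
\[
D_h:=\{x\in\C\mid (x,h)\le(x,gh)\text{ for all }g\in\Gamma\}.
\]
By (F1), the only point of the orbit $\Gamma h$ in $D_h$ is $h$.

\begin{lem}\label{lem-dirichlet}
For each $h\in\N\cap\C\cap L$ there is a finite set $S\subset\Gamma$ such that
\[
D_h=\{x\in\C\mid(x,h)\le(x,sh)\text{ for all }s\in S\}.
\]
\end{lem}

\begin{proof}
Apply Lemma \ref{lem-dickson} to $U:=\Pi\cap\{ah+bh\mid a,b\in\Gamma\}$, and put
\[
S:=\{g\in\Gamma\mid h+gh\in\Gamma U_0\}.
\]
The number $(h+gh)^2=2h^2+2(h,gh)$ is bounded on $S$, so $S$ is finite by (F2).

Let $g\notin S$.
Since $h+gh\in\N$, some translate of it lies in $\Pi$, hence in $U\setminus U_0$.
This translate is the sum of an element of $U_0$ and a nonzero element of $\Pi$.
Translating back, we get $h+gh=ah+bh+p$ with $a,b\in\Gamma$ and $0\ne p\in\overline{\C}$.
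Therefore
\begin{equation}\label{eq-key}
(y,ah)+(y,bh)<(y,h)+(y,gh)\qquad\text{for all }y\in\C.
\end{equation}

Now let $x\in\C\setminus D_h$.
Among the $g\in\Gamma$ with $(x,gh)<(x,h)$, choose one for which the positive integer $(h,gh)$ is least.
We must show that $g\in S$.
If not, \eqref{eq-key} with $y=x$ gives $(x,ah)<(x,h)$, after exchanging $a$ and $b$ if necessary.
Since $(h,bh)\ge(h,h)$, \eqref{eq-key} with $y=h$ gives $(h,ah)<(h,gh)$.
This contradicts the choice of $g$.
\end{proof}

\begin{lem}\label{lem-translation}
Let $v\in\N\cap L$ be a nonzero isotropic vector with $[v]\in\Lambda(\Gamma)$.
Then $\Gamma$ contains a nontrivial translation at $[v]$.
\end{lem}

\begin{proof}
The stabilizer $\Gamma_v$ acts on the negative definite lattice $(L\cap v^\perp)/(L\cap\RR v)$ through a finite group, and the kernel consists of translations.
So it suffices to show that $\Gamma_v$ is infinite.

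Suppose that it is finite.
Summing over an orbit, we find $h_0\in\N\cap\C\cap L$ fixed by $\Gamma_v$.
Put $h:=h_0+mv$ for an integer $m>(v,h_0)$.
If $g\in\Gamma_v$, then $gh=h$.
If $g\notin\Gamma_v$, then $[gv]\ne[v]$, because a rational ray contains a unique primitive vector.
Hence $(v,gv)$ is a positive integer, and
\[
(v,gh)\ge m>(v,h).
\]
Thus each of the finitely many inequalities in Lemma \ref{lem-dirichlet} is either trivial or strict at $v$.
It follows that $D_h$ contains every $x\in\C$ with $[x]$ close enough to $[v]$.
As $D_h$ contains only one point of $\Gamma h$, we get $[v]\notin\Lambda(\Gamma)$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-general}]
\emph{Finite generation.}
Take $h$ and $S$ as in Lemma \ref{lem-dirichlet}.
Given $g\in\Gamma$, choose $f\in\langle S\rangle$ minimizing the positive integer $(fgh,h)$.
Then $(fgh,h)\le(fgh,sh)$ for all $s\in S$, so $fgh\in D_h$, and $fgh=h$.
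Hence $\Gamma$ is generated by $S$ and the stabilizer of $h$, which is finite by (F2).

\smallskip
\emph{Finite volume.}
Fix $\eps>0$ and $o\in\N\cap\HH^n$.
Let $v_1,\dots,v_r\in L\setminus\{0\}$ span $\Pi$, and put $w_i:=v_i/(o,v_i)$.
A point $x=\sum a_iw_i$ of $\Pi\cap\HH^n$, with $a_i\ge0$, satisfies $\sum a_i=(x,o)$ and $\sum a_i(x,w_i)=1$.
So $(x,o)(x,w_i)\le1$ for some $i$.
By (F3), the $\eps$-neighborhood of $\Pi\cap\HH^n$ is covered by the sets
\[
W_i:=\{x\in\HH^n\mid(x,o)(x,w_i)\le e^{2\eps}\}.
\]
The convex set $\N\cap\HH^n$ contains $\Gamma o$, so its closure contains $C(\Gamma)$.
Therefore every point of $C_\eps(\Gamma)$ has a translate in some $W_i$.
It remains to show that each $W_i\cap C_\eps(\Gamma)$ has an image of finite volume in $\HH^n/\Gamma$.

This is clear if the set is bounded.
Otherwise it contains a sequence $x_k$ with $(x_k,o)\to\infty$ such that $x_k/(x_k,o)$ converges to a vector $\xi$, and then $[\xi]\in\Lambda(\Gamma)$.
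The definition of $W_i$ gives $(\xi,w_i)=0$.
By (F1), $v_i$ is isotropic and $[v_i]=[\xi]$.
So Lemma \ref{lem-translation} provides a nontrivial translation $\tau\in\Gamma$ at $[w_i]$.

Choose coordinates \eqref{eq-coord} in which $\tau$ adds $\ell>0$ to $z_1$.
Then $W_i$ is given by $|z|^2+t^2+1\le c^2t^2$, where $c:=\sqrt2\,e^\eps$.
Hence a power of $\tau$ moves any point of $W_i$ into the region
\[
0\le z_1\le\ell,\qquad |z_j|\le ct\quad(2\le j\le n-1),\qquad t\ge1/c.
\]
The volume of this region is
\[
\int_{1/c}^\infty\ell\,(2ct)^{n-2}\,\frac{dt}{t^n}
=\ell\,(2c)^{n-2}\int_{1/c}^\infty\frac{dt}{t^2}<\infty.
\qedhere
\]
\end{proof}

\subsection{From the cone conjecture to geometrical finiteness}

Let $\Gamma_X$ be the image of $G_X$ in ${\rm O}^+(N^1(X))$.
Put $\N_X:=\Nef_X^+$ in cases (1), (2) and (5), $\N_X:=\Nef^e_X$ in cases (3) and (4), and $\N_X:=\Mov_X^+$ in case (6).
The following is the part of the cone conjecture that we use.

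\begin{thm}\label{thm-cone}
In each case of Theorem \ref{thm-main}, there is a rational polyhedral cone $\Pi$ with $\N_X=\bigcup_{g\in\Gamma_X}g\Pi$.
\end{thm}

Cases (1) and (2) are proved in \cite{Ste,LM}, \cite[Corollary 3.15]{BLvL} and \cite[Section 3.1]{Takamatsu}.
Case (3) is proved in \cite{Nam,Kaw,Wang}; see also \cite[Corollary 3.7]{BMS}.
Case (4) is the cone conjecture for the klt Calabi--Yau pair $(X,\frac12B)$, proved in \cite{Tot} over $\CC$ and in \cite{Xu} over any field of characteristic $0$.
Cases (5) and (6) are due to \cite{AV} and \cite{Mar} over $\CC$, and to \cite[Section 4]{Takamatsu} in general.

\begin{proof}[Proof of Theorem \ref{thm-main}]
The cone $\N_X$ is convex, lies in $\overline{\C_X}$ and meets $\C_X$.
By Theorems \ref{thm-cone} and \ref{thm-general}, $\Gamma_X$ is geometrically finite.

The finiteness of the kernel of $G_X\to\Gamma_X$ is standard.
A polarized K3 surface has finitely many automorphisms \cite[Ch.~5, Proposition 3.3]{Huy}.
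This gives (1) and (2).
It also gives (4), since automorphisms of $X$ preserve $B$ and lift to the K3 cover.
Case (3) is \cite[Proposition 2.1]{DM}.
In cases (5) and (6), an element of the kernel is an isomorphism in codimension one preserving an ample line bundle, so it is an automorphism of a polarized variety.
These form a group scheme of finite type, which is finite because $H^0(X,T_X)=0$.
\end{proof}

\section{Applications}\label{sec-appl}

The cone conjecture describes Dirichlet domains inside the nef or movable cone.
Lemma \ref{lem-dirichlet} applies to the whole positive cone.

\begin{cor}\label{cor-dirichlet}
Let $G_X$ be as in Theorem \ref{thm-main}, and let $H\in N^1(X)$ be ample.
The Dirichlet domain in $\HH^{\rho_X-1}$ centered at $[H]$ has finitely many sides.
More precisely, there are $f_1,\dots,f_m\in G_X$ with the following property: if $x\in\C_X$ does not minimize the degree $(x,H)$ in its orbit, then $(f_jx,H)<(x,H)$ for some $j$.
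\end{cor}

\begin{proof}
Apply Lemma \ref{lem-dirichlet} with $h=H$, and let the $f_j$ lift the inverses of the elements of $S$.
\end{proof}

\begin{rem}
Theorem \ref{thm-general} applies whenever the cone conjecture is known and $N^1(X)$ is a hyperbolic lattice.
For instance, by \cite{Tot}, the image of $\Aut(X,\Delta)$ in ${\rm O}^+(N^1(X))$ is geometrically finite for every complex projective klt Calabi--Yau pair $(X,\Delta)$ of dimension two, although the kernel may be infinite.
By \cite[Corollary 3.7]{BMS}, case (3) of Theorem \ref{thm-main} extends to characteristic $2$, as was already observed in \cite[Corollary 3.9]{BMS}.
\end{rem}

\end{document}
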